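# The Classification of Compositional Graph Rewriting Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behr, Harmer and Krivine gave axioms under which a rewriting semantics admits concurrency and associativity theorems, and verified them for Double-Pushout (DPO) and Sesqui-Pushout (SqPO) rewriting. We determine all semantics that satisfy these axioms on graphs, taking arbitrary spans as rules, monic matches, and double-pullback diagrams as direct derivations. On finite directed multigraphs there are exactly three: DPO, SqPO and a new *covering* semantics. On typed graphs and hypergraphs with $n$ edge sorts there are exactly $3^n$. In particular, the axioms force the output square to be a pushout. All these semantics come from one construction, which assigns a compositional semantics to every stable factorization system on a topos. DPO and SqPO correspond to the two trivial systems. On simple graphs, SqPO is the only compositional semantics given by a class of input squares followed by a pushout.

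## 1. Introduction

This paper proves a converse to the theory of *compositional rewriting double categories* (crDCs) of Behr, Harmer and Krivine [1]. That theory provides a test: if the direct derivations of a semantics form a crDC, then its rules can be composed, and the concurrency and associativity theorems hold. DPO rewriting [8] and SqPO rewriting [4] pass the test on multigraphs, whereas on simple graphs DPO rewriting with general rules does not. Testing semantics one at a time cannot tell us what else might pass, or whether some other semantics could replace DPO on simple graphs. We answer both questions.

### 1.1. Rewriting semantics

We draw rules from right to left, as in [1]. A rule is a span $O\leftarrow K\to I$, and a direct derivation from $X$ to $Y$ is a commutative diagram with monic vertical arrows:

$$
\begin{array}{ccccc}
O & \xleftarrow{\ o\ } & K & \xrightarrow{\ i\ } & I\\
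\downarrow & & \downarrow & & \downarrow\\
Y & \xleftarrow{\ o'\ } & D & \xrightarrow{\ i'\ } & X
\end{array}\tag{1}
$$

The right square is the *input square* and the left one is the *output square*. We ask that both be pullbacks. This is the loose notion of rule application of Heckel, Ehrig, Wolter and Corradini [10]. It says that the matched part changes exactly as the rule prescribes. Outside the match, items may be deleted, cloned, merged or created.

A *semantics* selects a class of such diagrams. The selection may be nondeterministic, it may depend on the whole host graph, and it need not be given by any universal property.

### 1.2. Compositional semantics

Consider an unmatched edge of $X$, and let $\Gamma$ be the set of ways of attaching a copy of it to copies of its endpoints in $D$. The following three policies, each followed by a pushout on the output side, define semantics.

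| Semantics | Copies of the edge placed in $D$ | Factorization system |
|---|---|---|
| DPO | exactly one element of $\Gamma$ | (iso, all) |
| covering | any non-empty subset of $\Gamma$ | (epi, mono) |
| SqPO | all of $\Gamma$ | (all, iso) |

For instance, cloning a vertex that carries an unmatched loop has 4, 15 and 1 outcomes, respectively. Our results are as follows.

- **Construction (Theorem 8).** Every stable factorization system on a topos induces a compositional semantics. The last column of the table shows three instances.
- **Classification (Theorem 11).** On finite directed multigraphs, these three semantics are the only ones that form crDCs. On typed graphs and hypergraphs, the crDCs are obtained by choosing one policy independently for each edge sort. The same classification holds for higher graph structures, such as triple graphs and truncated semi-simplicial sets, among semantics that create nothing unless the rule does.
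- **Simple graphs (Theorem 20).** SqPO is the only compositional semantics given by a class of input squares followed by a pushout. Thus no other choice of input squares can repair DPO on simple graphs.

### Outline of the paper

Section 2 extracts two decomposition properties from the crDC axioms. Section 3 constructs semantics from factorization systems. Section 4 proves the classification, and Section 5 treats simple graphs. Related work is discussed in Section 6. The crDC axioms, and the proofs that refer to their exact wording, are in the appendices.

## 2. On semantics and their decomposition properties

In this section, $\mathbf C$ is either a topos, with $\mathcal M$ the class of all monomorphisms, or the category of finite directed simple graphs (loops allowed), with $\mathcal M$ the class of induced subgraph embeddings. We treat $\mathcal M$-morphisms as inclusions.

### 2.1. Rules and transitions

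A *rule* $r\colon I\Rightarrow O$ is a span $O\xleftarrow{o}K\xrightarrow{i}I$, and $K$ is its *apex*. The composite $r_2\diamond r_1$, in which $r_1$ acts first, is formed by pullback. A morphism $f\colon A\to B$ gives two rules,

$$f_*=(B\xleftarrow{f}A=A)\colon A\Rightarrow B,\qquad f^*=(A=A\xrightarrow{f}B)\colon B\Rightarrow A .$$

The first creates and merges, while the second deletes and clones. We have $r\cong o_*\diamond i^*$, $(gf)_*\cong g_*\diamond f_*$ and $(gf)^*\cong f^*\diamond g^*$. The rule $g^*\diamond f_*$ is the pullback span of $f$ and $g$. In particular, $m^*\diamond m_*\cong\mathrm{id}$ for monic $m$.

A *context* is an $\mathcal M$-morphism $I\rightarrowtail X$, written $(I,X)$. It is *trivial* if $X=I$. For $f\colon I\to J$, we write $f\cdot(I,X)$ for the pushout context $(J,J+_IX)$.

**Definition 1.** A *transition* $r\rightarrowtail r'$ is a diagram (1) whose vertical arrows are in $\mathcal M$ and whose squares are pullbacks. We call it a transition of $r$ *at* $(I,X)$, with *result* $(O,Y)$ and *derived rule* $r'$. A *semantics* is a class of transitions, called *steps*, that

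1. contains all isomorphisms of spans and all *units* $\mathrm{id}_I\rightarrowtail\mathrm{id}_X$, and
2. is closed under vertical composition and under the horizontal composition $\diamond$.

A semantics is therefore a sub-double category of the double category of spans. Steps at a given context are counted up to isomorphisms that fix $r$ and $X$.

### 2.2. Compositionality

An isomorphism of spans is *globular* if it is the identity on the input and on the output.

**Definition 2.** A semantics is *compositional* if it has the following properties.

- **(C1) Horizontal decomposition.** For every step $\alpha$ of $r_2\diamond r_1$, there are composable steps $\alpha_l$ of $r_l$ and a globular isomorphism $\theta$ with $\alpha_2\diamond\alpha_1=\theta\alpha$. For any other such triple $(\tilde\alpha_2,\tilde\alpha_1,\tilde\theta)$, there is a unique composable pair of isomorphisms $\psi_l$ with $\psi_l\alpha_l=\tilde\alpha_l$ and $(\psi_2\diamond\psi_1)\theta=\tilde\theta$.
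- **(C2) Restriction.** For every step $r\rightarrowtail r'$ at $(I,X)$ and every $I\rightarrowtail X'\rightarrowtail X$, there is exactly one subrule $r''$ of $r'$, containing $r$ and with input $X'$, such that $r\rightarrowtail r''$ and $r''\rightarrowtail r'$ are steps.

The two steps in (C2) are the *restriction* to $X'$ and its *remainder*. A semantics is *rigid* if, for every step $r\rightarrowtail r'$, the only automorphism of $r'$ that fixes $r$ and $X$ is the identity.

**Lemma 3.** *A semantics that forms a crDC is compositional.*

The proof is in Appendix B. Our uniqueness theorems use only (C1) and (C2). For the rest of this section, fix a compositional semantics.

**Lemma 4.** *Every step of an identity rule is isomorphic to a unit.*

*Proof.* A step $\alpha$ of $\mathrm{id}_I\cong\mathrm{id}_I\diamond\mathrm{id}_I$ decomposes both as a unit followed by $\alpha$ and as $\alpha$ followed by a unit. By (C1), the first factors are isomorphic. ∎

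### 2.3. Erasable contexts

Let $z_I=(\varnothing\leftarrow\varnothing\to I)$ be the rule that deletes $I$. A context $(I,X)$ is *erasable* if $z_I\rightarrowtail z_X$ is a step. Trivial contexts are erasable. An unmatched edge between matched vertices is erasable in SqPO, but not in DPO.

**Lemma 5.**

1. *For $I\rightarrowtail X'\rightarrowtail X$, the context $(I,X)$ is erasable if and only if $(I,X')$ and $(X',X)$ are.*
2. *If some step at a context has an erasable result, then that context is erasable.*
3. *At an erasable context $(I,X)$, every rule with input $I$ has exactly one step with an erasable result.*

*Proof.* Part (1) follows from (C2) and vertical composition. For the other parts, note that $z_O\diamond r\cong z_I$ for every $r\colon I\Rightarrow O$. Horizontal composition then gives (2), and (C1) applied to $z_I\rightarrowtail z_X$ gives (3). ∎

We will often apply (3) to a derived rule. If $(X',X)$ is erasable, then every step from $(I,X')$ to $(O,Y')$ *extends* to a step from $(I,X)$ to some $(O,Y)$, with $(Y',Y)$ erasable.

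## 3. Semantics induced by factorization systems

Let $\mathbf C$ be a topos and $(\mathcal E,\mathcal R)$ an orthogonal factorization system that is *stable*, meaning that $\mathcal E$ is closed under pullback. The standard facts that we use are listed in Appendix A.

### 3.1. Admissible squares

Let $Q$ be a pullback square with top $K\to I$, bottom $D\to X$, and monic sides $k\colon K\rightarrowtail D$ and $m\colon I\rightarrowtail X$. Let $\Pi_m$ be the right adjoint of pullback along $m$, so that $\Pi_mK$ is the final pullback complement [7]. There are two comparison morphisms over $X$:

$$u_Q\colon I+_KD\longrightarrow X,\qquad v_Q\colon D\longrightarrow\Pi_mK .$$

Both are *invertible over $I$*, that is, invertible after pullback along $m$. The square is a pushout exactly when $u_Q$ is invertible, and a final pullback complement exactly when $v_Q$ is.

**Definition 6.** The square $Q$ is *admissible* if $u_Q\in\mathcal E$ and $v_Q\in\mathcal R$. The class $\mathcal S(\mathcal E,\mathcal R)$ consists of the transitions whose input square is admissible and whose output square is a pushout.

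**Lemma 7.**

1. *The pullback of an admissible square along any $g\colon W\to X$ is admissible. Conversely, if $g$ and $m$ are jointly epic and the pullback of $Q$ along $g$ is admissible, then $Q$ is admissible.*
2. *A vertical composite of two such pullback squares is admissible if and only if both are.*
3. *Admissible squares compose horizontally. An admissible square with top $K'\to K\to I$ splits accordingly into two admissible squares, uniquely up to unique isomorphism.*

*Proof.* *Ad (1).* The formation of $u_Q$ and $v_Q$ commutes with pullback, and both classes are stable. For the converse, membership in either class can be tested on a finite jointly epic family, and both morphisms are invertible over $I$.

*Ad (2).* Let the upper square $Q_1$ and the lower square $Q_2$ have right sides $m_1$ and $m_2$, and let $Q$ be their composite. Then

$$u_Q=u_{Q_2}\circ\bar u,\qquad v_Q=\Pi_{m_2}(v_{Q_1})\circ v_{Q_2},$$

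where $\bar u$ is a pushout of $u_{Q_1}$. The functor $\Pi_{m_2}$ preserves $\mathcal R$, because its left adjoint preserves $\mathcal E$. Hence, if $Q_1$ is admissible, composition and cancellation show that $Q$ is admissible exactly when $Q_2$ is. If $Q$ is admissible, then so is $Q_1$, which is its pullback along $m_2$.

*Ad (3).* Let $Q'$ have top $K'\to K$ and bottom $D'\to D$, and let $QQ'$ be the composite square. The adjunctions give $\Pi_kK'\cong D\times_{\Pi_mK}\Pi_mK'$. Therefore

$$u_{QQ'}=u_Q\circ\bar u,\qquad v_{QQ'}=\bar v\circ v_{Q'},$$

where $\bar u$ is a pushout of $u_{Q'}$ and $\bar v$ is a pullback of $v_Q$. Consequently, whenever $u_{Q'}\in\mathcal E$ and $v_Q\in\mathcal R$, the composite is admissible exactly when both factors are. This proves closure under composition.

Now suppose that only the composite is given. The pullback of $K+_{K'}D'$ along $m$ is $K$, so there is a canonical morphism $w\colon K+_{K'}D'\to\Pi_mK$, which is invertible over $I$. To split the composite into two pullback squares is the same as to factor $w$ as

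$$K+_{K'}D'\xrightarrow{\ u_{Q'}\ }D\xrightarrow{\ v_Q\ }\Pi_mK$$

with both factors invertible over $I$. By stability, the $(\mathcal E,\mathcal R)$-factorization of $w$ has this property. By the previous paragraph, a splitting has admissible factors exactly when it is that factorization. ∎

### 3.2. Construction theorem

**Theorem 8.** *For every stable factorization system on a topos, $\mathcal S(\mathcal E,\mathcal R)$ is a compositional semantics. If it is rigid, then it forms a crDC.*

*Proof.* Isomorphisms and units have invertible comparison morphisms, so they are steps. Steps compose vertically by Lemma 7(2). In (C2), the apex of $r''$ must be the preimage $D'$ of $X'$, and its output must be $O+_KD'$. Lemma 7(2) and pushout cancellation show that this choice gives two steps.

For horizontal composition, let $\alpha_l$ have input square $Q_l$ and output square $P_l$, for $l=1,2$. Let $Y_1$ be the intermediate host object, and put $D_{21}=D_1\times_{Y_1}D_2$.

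- The pullback $Q'$ of $Q_2$ along $D_1\to Y_1$ is admissible.
- The pullback $P'$ of $P_1$ along $D_2\to Y_1$ is a pushout.
- The composite has input square $Q_1Q'$ and output square $P_2P'$, so it is a step.

For (C1), we reverse this construction.

- Split the given input square into $Q_1$ and $Q'$, using Lemma 7(3). Split the given output square into pushouts $P'$ and $P_2$.
- Form the pushout $P_1$. This defines $Y_1$ and induces a morphism $D_2\to Y_1$.
- By the van Kampen property of $P_1$, the resulting square $Q_2$ is a pullback and $D_{21}\cong D_1\times_{Y_1}D_2$.
- The pullback of $Q_2$ along $D_1\to Y_1$ is $Q'$. Hence $Q_2$ is admissible by Lemma 7(1).

Each choice is forced up to unique isomorphism, which proves (C1). The last assertion of the theorem is proved in Appendix B. ∎

The systems (iso, all) and (all, iso) give DPO and SqPO. We call $\mathcal S(\mathrm{epi},\mathrm{mono})$ the *covering semantics*. More generally, each Lawvere–Tierney topology gives the stable system formed by the morphisms with dense image and the closed monomorphisms. Whenever $\mathcal R$ consists of monomorphisms, $v_Q$ is monic and the semantics is rigid. The concurrency and associativity theorems of [1] therefore hold for all these new semantics.

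### 3.3. Examples on graph structures

**Definition 9.** A *signature* $\Sigma$ is a finite category whose only endomorphisms and isomorphisms are identities. Its objects are called *sorts*. A *$\Sigma$-structure* is a presheaf of finite sets on $\Sigma$. Its elements are *cells*, and their images under non-identity arrows are their *faces*. We call $\Sigma$ a *hypergraph signature* if no two non-identity arrows are composable.

The $\Sigma$-structures form a topos. Directed multigraphs, graphs typed over a finite type graph, and hypergraphs over a finite ranked alphabet all arise from hypergraph signatures.

For a sort $c$, let $\partial c$ be the representable presheaf $\mathbf yc$ with its generating cell removed. We call $c$ a *vertex sort* if $\partial c=\varnothing$, and an *edge sort* otherwise. A cell $x$ of sort $c$ in $X$ has a *boundary* $\partial x\colon\partial c\to X$.

A context is *elementary* if it has the form $(I,I\cup x)$ for a single cell $x\notin I$. Every context is a finite composite of elementary ones. Every elementary context has the form $\partial x\cdot\sigma_c$, where $\sigma_c=(\partial c,\mathbf yc)$.

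A pullback complement of $i\colon K\to I$ at $(I,I\cup x)$ has the form $K\cup T$. Here $T$ is a finite set of cells over $x$, equipped with a boundary map to the set of *lifts*

$$\Gamma=\{\,b\colon\partial c\to K\mid ib=\partial x\,\}.$$

**Proposition 10.** *Let $t$ assign one of the labels DPO, covering and SqPO to each edge sort. There is a stable factorization system whose semantics $\mathcal S_t$ has the following admissible squares at an elementary context of sort $c$:*

- *$|T|=1$, if $c$ is a vertex sort or $t(c)$ is DPO;*
- *$T\neq\varnothing$ and $T\to\Gamma$ is injective, if $t(c)$ is covering;*
- *$T\to\Gamma$ is bijective, if $t(c)$ is SqPO.*

*The semantics $\mathcal S_t$ are pairwise distinct, and each forms a crDC.*

*Proof.* Let $(\mathcal E_c,\mathcal R_c)$ be the system on finite sets that the table in Section 1.2 assigns to $t(c)$. For vertex sorts, take (iso, all). We use the Reedy construction (cf. [15]). A morphism $g\colon A\to B$ is in $\mathcal E$ if each $g_c$ is in $\mathcal E_c$. It is in $\mathcal R$ if each map

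$$A(c)\longrightarrow B(c)\times_{\mathrm{Hom}(\partial c,B)}\mathrm{Hom}(\partial c,A)$$

is in $\mathcal R_c$. Order the sorts so that faces come first. To factor $g$ through an object $Z$ already defined on the earlier sorts, factor the map $A(c)\to B(c)\times_{\mathrm{Hom}(\partial c,B)}\mathrm{Hom}(\partial c,Z)$ using $(\mathcal E_c,\mathcal R_c)$. Unique diagonals are constructed in the same order. The class $\mathcal E$ is stable, since pullbacks are computed sortwise.

At an elementary context we have $\Pi_mK=K\cup\Gamma$. Admissibility thus says that $T\to\{x\}$ is in $\mathcal E_c$ and that $T\to\Gamma$ is in $\mathcal R_c$. This is the stated description.

In each case $T\to\Gamma$ is injective. So, in any step, a cell of $D\setminus K$ is determined by its image in $X$ and its boundary. Rigidity follows by induction over the sorts. Finally, for an edge sort $c$, the codiagonal $\partial c+\partial c\to\partial c$ has at least two lifts at $\sigma_c$, and so it distinguishes the three labels. ∎

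## 4. Classification of compositional semantics on graph structures

A step is *conservative* if every cell of $Y$ lies in $O$ or in the image of $D$. A conservative step may still delete, clone or merge unmatched cells. A semantics is conservative if all its steps are.

**Theorem 11.** *Let $\Sigma$ be a signature with $n$ edge sorts.*

1. *The conservative compositional semantics on $\Sigma$-structures are exactly the $3^n$ semantics $\mathcal S_t$.*
2. *If $\Sigma$ is a hypergraph signature, then every compositional semantics is conservative. Hence exactly $3^n$ semantics form crDCs.*

*In particular, the semantics that form crDCs on finite directed multigraphs are DPO, SqPO and the covering semantics.*

Fix a compositional semantics. We do not assume conservativity until Section 4.4.

### 4.1. Threads

A *thread* of a step is a cell $d\in D\setminus K$. Since both squares are pullbacks, it runs from its *source* $i'(d)\in X\setminus I$ to its *target* $o'(d)\in Y\setminus O$. We will use three immediate facts.

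- The threads of a horizontal composite are the composable pairs of threads.
- The restriction to $X'$ contains exactly the threads whose source lies in $X'$.
- At an elementary context, every thread has its boundary in $K$, so its target has its boundary in $O$.

The axioms explicitly provide only isomorphisms and units as steps. We obtain further steps by decomposing units.

**Lemma 12 (Retraction).** *Let $s\colon I\Rightarrow J$ and $s'\colon J\Rightarrow I$ satisfy $s'\diamond s\cong\mathrm{id}_I$, and let $j\colon I\to J$ be the induced morphism from the apex of this composite. Decompose the unit at $\sigma=(I,I\cup x)$ into a step $\gamma$ of $s$, with result $(J,Y)$, and a step $\delta$ of $s'$. Then:*

1. *There is exactly one composable pair of threads $x\to y\to x$, and $(J,J\cup y)\cong j\cdot\sigma$.*
2. *The restriction of $\delta$ to $J\cup y$ has result $\sigma$ and exactly one thread.*
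3. *The remainder has a trivial result, and $(J\cup y,Y)$ is erasable.*

*Proof.* The unit has exactly one thread, whose boundary is $\partial x$. This gives (1), with $\partial y=j\,\partial x$. A second thread of $\delta$ from $y$ would give a second composable pair. So the restriction has exactly one thread, and its result contains $x$. The remainder therefore has a trivial result, and Lemma 5(2) applies. ∎

Apply (2) to the pair $(m_*,m^*)$ for a monomorphism $m$, and compose vertically. We obtain, for every context $\tau$ over the domain of $m$, a step of $m^*$ from $m\cdot\tau$ to $\tau$ that keeps each unmatched cell by a single thread. We call it the *standard deletion*.

**Lemma 13 (Survival).** *Let $\sigma=(I,I\cup x)$ be elementary, and let $f\colon I\to O$.*

1. *The rule $f_*$ has a step at $\sigma$ that has a thread, and whose result is erasable if $\sigma$ is.*
2. *No step of $f_*$ at $\sigma$ has a trivial result.*
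3. *For every rule $r$ with input $I$ and every lift $b\colon\partial c\to K$ of $\partial x$, some step of $r$ at $\sigma$ has a thread with boundary $b$.*
4. *A rule whose input leg has a section has a step at every context.*

*Proof.* *Ad (1).* Let $p_1,p_2\colon P\to I$ be the kernel pair of $f$, with diagonal $\Delta$. Lemma 12 for $(p_2^*,\Delta^*)$ gives a step $\gamma$ from $\sigma$ to some $(P,Y)$. It has a thread $x\to y$ such that $(P,P\cup y)\cong\Delta\cdot\sigma$ and $(P\cup y,Y)$ is erasable.

Lemma 12 for $(\Delta_*,p_{1*})$ gives a step of $p_{1*}$ from $\Delta\cdot\sigma$ to $\sigma$ with a thread. Extend it to a step $\beta$ at $(P,Y)$. By Lemma 5(1), the result of $\beta$ is erasable if $\sigma$ is.

Now $\beta\diamond\gamma$ is a step of $p_{1*}\diamond p_2^*\cong f^*\diamond f_*$, and it has a thread. Decompose it along $f^*\diamond f_*$. The first factor has a thread, and by Lemma 5(2) its result is erasable if $\sigma$ is.

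*Ad (2).* A step with a trivial result has no thread, and it makes $\sigma$ erasable. Together with (1), this contradicts the uniqueness in Lemma 5(3).

*Ad (3).* Suppose first that $b=j\,\partial x$ for a section $j$ of $i$. Lemma 12 for $(i^*,j^*)$ gives a step of $i^*$ with a thread $x\to y$ of boundary $b$, such that $(K\cup y,Y)$ is erasable. Apply (1) to $o_*$ at $(K,K\cup y)$, extend to $Y$, and compose.

In general, put $a=\partial x$. The input leg of $r\diamond a_*$ has the section $(b,1)\colon\partial c\to K\times_I\partial c$. By the first case, this rule has a step at $\sigma_c$ with a thread of boundary $(b,1)$. Decompose that step. The thread passes through a cell $y$ with boundary $a$ and continues with boundary $b$. Restrict the second factor to $(I,I\cup y)\cong\sigma$.

*Ad (4).* Add the unmatched cells one at a time. Apply (3) to the lift provided by the section. The resulting thread extends the section to the derived rule. ∎

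### 4.2. Creation

**Proposition 14.** *For monic $m\colon I\to J$, the rule $m_*$ has exactly one step at each context, namely the pushout.*

*Proof.* By (C2) and vertical composition, it suffices to treat an elementary context $\sigma=(I,I\cup x)$. The same reduction works within the class of split monomorphisms, since this class is stable under pushout.

*Split case.* Suppose that $pm=\mathrm{id}$, and apply Lemma 12 to $(m_*,p_*)$.

- The restriction of $\delta$ to $J\cup y$ has derived rule $p'_*$, for a morphism $p'\colon J\cup y\to I\cup x$. Its remainder has a trivial result.
- If $Y\ne J\cup y$, then restricting this remainder to one further cell contradicts Lemma 13(2). Hence $Y=J\cup y$.
- Every thread of $\gamma$ now ends at $y$, so there is only one. Thus $\gamma$ is the pushout.
- By Lemma 13(4), any step of $m_*$ at $\sigma$ can be followed by a step of $p_*$. The composite is a unit by Lemma 4. So the given step is $\gamma$, by (C1).

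*General case.* Lemma 12 for $(m_*,m^*)$ shows that a step exists. Let $\alpha$ be any step of $m_*$ at $\sigma$, with result $(J,Y)$. The injections $j_1,j_2\colon J\to J+_IJ$ are split monomorphisms with $j_1m=j_2m$. Follow $\alpha$ by the pushout along $j_1$, and decompose the composite along $j_{2*}\diamond m_*$. By the split case,

$$j_1\cdot(J,Y)\cong j_2\cdot(J,Y')$$

as contexts over $J+_IJ$, for some $Y'$. So if a cell of $Y\setminus J$ has a face in $J$, then $j_1$ sends that face into $j_2(J)$, and the face lies in $I$.

It follows that $(J,Y)=m\cdot\tau$ for some context $\tau$. Following $\alpha$ by the standard deletion gives a unit, by Lemma 4. Hence $\alpha$ has a single thread, and its target is the only cell of $Y\setminus J$. So $\alpha$ is the pushout. ∎

**Corollary 15.**

1. ***Transport.*** *Let $\sigma$ be elementary, and suppose that the pushout is the unique step of $f_*$ at $\sigma$. This holds whenever $f$ is monic. Composition with the pushout is then a bijection from the steps of $r$ at $f\cdot\sigma$ to the steps of $r\diamond f_*$ at $\sigma$. It preserves threads and results.*
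2. ***Independence.*** *Let $X=I\cup\{x_1,\dots,x_k\}$, where each $x_l$ has its boundary in $I$. The steps of $r$ at $(I,X)$ are exactly the unions, disjoint outside $r$, of arbitrary steps of $r$ at the contexts $(I,I\cup x_l)$.*

*Proof.* In (1), surjectivity is (C1). The composite has the same result and the same threads as the given step, with each boundary $b$ replaced by $(b,\partial x)$. So it determines that step.

For (2), use induction on $k$. Let $r\rightarrowtail r'$ be a step at $(I,X')$, where $X'=X\setminus\{x_k\}$, and let $m\colon I\to X'$ and $m'\colon O\to Y'$ be its inclusions. Its input square is a pullback, so $r'\diamond m_*\cong m'_*\diamond r$. By (1), (C1) and Proposition 14, the steps of $r'$ at $(X',X)$ correspond to the steps of $r$ at $(I,I\cup x_k)$, followed by the pushout along $m'$. This is the claimed union. ∎

### 4.3. Conservativity

**Lemma 16.** *Over a hypergraph signature, every step is conservative.*

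*Proof.* Conservative steps compose vertically, so it suffices to consider a step $\alpha$ of $r$ at $(I,I\cup x)$. If $x$ has a vertex sort, transport along $\varnothing\to I$ turns $\alpha$ into a step of $(\varnothing\to O)_*$. That step is a pushout, so $\alpha$ is conservative.

Otherwise, let $N$ be the set of cells of $Y\setminus O$ that are not targets. The targets have an edge sort, so they are not faces of any cell. Their own faces lie in $O$.

Adjoin a second cell $x'$ with the same boundary as $x$, and form the union of two copies of $\alpha$. Exchanging the two copies of $N$ is an automorphism of its derived rule that fixes the input, the apex and $O$. By the uniqueness in (C2), this automorphism preserves the restriction to $I\cup x$. That restriction contains only the first copy of $N$. Hence $N=\varnothing$. ∎

### 4.4. Cloning and deletion

From now on, the semantics is conservative and the signature is arbitrary. For $i\colon K\to\partial c$, let $\Gamma(K)$ be the set of sections of $i$. These are the lifts at $\sigma_c$, and all of them are monic.

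**Lemma 17.** *In a step of $i^*$ at $\sigma_c$, distinct threads have distinct boundaries, and hence distinct targets.*

*Proof.* Let $\alpha$ be such a step, with set of threads $T$ and target map $e$. We will compose $\alpha$ with copies of itself.

Let $q\colon K\times_{\partial c}K\to K$ be the first projection. For each $b\in\Gamma(K)$, we have

$$q^*\diamond b_*\cong(bi,1)_*\diamond i^*,$$

and $(bi,1)$ is monic. By transport, $q^*$ has a copy of $\alpha$ as a step at $b\cdot\sigma_c$. By independence, we may apply such a copy at every target of $\alpha$. This gives a step $\beta$ of $q^*$ at the result of $\alpha$. The threads of $\beta\diamond\alpha$ are the pairs $(d,d')\in T\times T$, with boundary $(\partial d,\partial d')$ and target $(ed,ed')$.

Suppose that $d_1\neq d_2$ have the same boundary. If $e$ is not injective, choose them with $ed_1=ed_2$. Exchange the threads $(d_1,d_1)$ and $(d_2,d_1)$, and, if $e$ is injective, exchange their targets as well. In either case we obtain an automorphism $\varphi$ of the derived rule of $\beta\diamond\alpha$ that fixes the original rule and the input.

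Twisting by $\varphi$ gives a second decomposition of $\beta\diamond\alpha$. (If two targets were exchanged, rename them in the result of $\beta$.) By (C1), the action of $\varphi$ on threads is induced by isomorphisms of the two factors. It therefore preserves equality of first components. But it sends $(d_1,d_1)$ and $(d_1,d_2)$ to $(d_2,d_1)$ and $(d_1,d_2)$, a contradiction. ∎

A step of $i^*$ at $\sigma_c$ is thus determined by a subset of $\Gamma(K)$. Let $\mathcal F(K)$ be the family of subsets that occur.

**Proposition 18.** *For each edge sort $c$, one of the following holds simultaneously for all $K\to\partial c$:*

- *$\mathcal F(K)$ consists of the singletons;*
- *$\mathcal F(K)$ consists of the non-empty subsets;*
- *$\mathcal F(K)=\{\Gamma(K)\}$.*

*Proof.* Suppose first that $\sigma_c$ is erasable. Each $b\cdot\sigma_c$ is then erasable, by Lemma 5(3) and Proposition 14. By independence, every step of $i^*$ at $\sigma_c$ has an erasable result. So there is exactly one such step, and by Lemma 13(3) it contains every section. This is the third alternative.

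Now suppose that $\sigma_c$ is not erasable. By Lemma 5(2), no family $\mathcal F(K)$ contains the empty set.

Let $h\colon K'\to K$ be a morphism over $\partial c$. For $b\in\Gamma(K)$, let $K'_b\to\partial c$ be the pullback of $h$ along $b$. Its sections are the $b'\in\Gamma(K')$ with $hb'=b$. By transport and independence, a step of $h^*$ following $A\in\mathcal F(K)$ consists of a choice of $A_b\in\mathcal F(K'_b)$ for each $b\in A$. The composite is $\bigcup_bA_b$. Since all $A_b$ are non-empty, (C1) gives

$$A'\in\mathcal F(K')\iff hA'\in\mathcal F(K)\ \text{ and }\ A'\cap\Gamma(K'_b)\in\mathcal F(K'_b)\text{ for all }b\in hA'.\tag{2}$$

We apply (2) three times.

- Take $h=b\colon\partial c\to K$ and $A'=\{\mathrm{id}\}$, which represents the unit. This shows that every singleton belongs to $\mathcal F(K)$.
- Let $B_k$ be the set of injections into the coproduct $k\,\partial c$ of $k$ copies of $\partial c$. They are distinct, since $\partial c\ne\varnothing$. A subset $A\subseteq\Gamma(K)$ of size $k\geq1$ defines a morphism $h\colon k\,\partial c\to K$ that maps $B_k$ bijectively to $A$. So $A\in\mathcal F(K)$ if and only if $B_k\in\mathcal F(k\,\partial c)$. Membership thus depends only on cardinality. Let $L$ be the set of cardinalities that occur.
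- Take $h\colon(k_1+\dots+k_l)\,\partial c\to l\,\partial c$ to be induced by a surjection with fibres of sizes $k_1,\dots,k_l$. Then $k_1+\dots+k_l\in L$ if and only if $l,k_1,\dots,k_l\in L$.

We know that $1\in L$. If $L$ contains some $k\ge2$, then the decomposition $k=1+(k-1)$ shows that $2\in L$. By induction, $L$ then contains every positive integer. This gives the first two alternatives. ∎

### 4.5. Merging

**Proposition 19.** *For every $a\colon\partial c\to O$, the pushout is the unique step of $a_*$ at $\sigma_c$.*

*Proof.* A step exists by Lemma 13(1). Let $\alpha$ be any step. By Lemma 13(2) and conservativity, it has at least one thread. It remains to show that it has at most one.

Every target of $\alpha$ has boundary $a$. By Lemma 13(3) and independence, $a^*$ has a step at the result of $\alpha$ in which each of these cells is the source of a thread with boundary $\mathrm{id}_{\partial c}$. Let $p_1,p_2$ be the kernel pair of $a$, with diagonal $\Delta$. The composite is a step of

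$$a^*\diamond a_*\cong p_{1*}\diamond p_2^*,$$

and it has at least as many threads with boundary $\Delta$ as $\alpha$ has threads.

Decompose it along the right-hand side. By Lemma 17, the step of $p_2^*$ has at most one thread with boundary $\Delta$. Restrict the second factor to the target of that thread. We obtain a step of $p_{1*}$ at $\Delta\cdot\sigma_c$, which transports to a step of $p_{1*}\diamond\Delta_*\cong\mathrm{id}$. By Lemma 4, it has exactly one thread. So the composite has at most one thread with boundary $\Delta$. ∎

*Proof of Theorem 11.* Each $\mathcal S_t$ is conservative and forms a crDC, by Proposition 10. Conversely, given a conservative compositional semantics, define $t$ by Proposition 18.

Consider a rule $r$ at an elementary context $a\cdot\sigma_c$. By Proposition 19 and transport, its steps correspond to the steps of $r\diamond a_*$ at $\sigma_c$. Write

$$r\diamond a_*\cong\tilde o_*\diamond\tilde\imath^{\,*},\qquad\tilde\imath\colon K\times_I\partial c\to\partial c .$$

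The sections of $\tilde\imath$ are the lifts of $a$. By (C1), a step of this composite consists of a step of $\tilde\imath^{\,*}$ followed by a step of $\tilde o_*$.

The first factor is any set of lifts allowed by $t(c)$. For a vertex sort, it is the unit. The second factor is the pushout, by independence, transport and Proposition 19.

The semantics therefore agrees with $\mathcal S_t$ at all elementary contexts. By (C2) and vertical composition, it agrees with $\mathcal S_t$ everywhere. This proves (1). Part (2) follows from Lemmas 3 and 16. ∎

## 5. Compositional semantics on simple graphs

We now work with finite directed simple graphs and induced subgraph embeddings. Here an edge cannot be added to a context on its own, so a different argument is needed.

A semantics is *pushout-based* if there is a class of *allowed* pullback squares such that the steps are exactly the transitions with an allowed input square and a pushout as output square. We identify the steps of $i^*$ with the allowed squares with top $i$.

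The final pullback complement of $i\colon K\to I$ at $(I,X)$ is the *full* square. Its vertices are those of $K$ together with those of $X\setminus I$. A pair of vertices, not both in $K$, is an edge exactly when its image is an edge of $X$. Full squares are closed under vertical composition and restriction.

**Theorem 20.** *SqPO is the only pushout-based compositional semantics on finite directed simple graphs.*

*Proof.* SqPO forms a crDC in this setting [1, Section 6]. Fix any pushout-based compositional semantics. By Lemma 4, an allowed square whose top is an identity has an invertible bottom. So the unique step of any $f_*$, at any context, is the pushout.

*Step 1: only trivial contexts are erasable.* By Lemma 5, a context $\sigma$ is erasable exactly when $f\cdot\sigma$ is. Take $f$ to be the morphism to the terminal graph. It follows that erasability of a one-vertex context $(I,I\cup w)$ depends only on three facts: whether $w$ has an in-neighbour in $I$, an out-neighbour in $I$, and a loop.

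Suppose that some combination of these facts is erasable. Build a graph $X$ on vertices $u,w_1,w_2$ as follows. Attach $w_1$ to $u$, and $w_2$ to $w_1$, with that combination, and put no edge between $u$ and $w_2$. Then $(\{u\},X)$ is erasable. Hence so are $(\{u\},\{u,w_2\})$ and $(\varnothing,\{w_2\})$. The latter contradicts Lemma 4, since $z_\varnothing$ is an identity rule. Lemma 5(1) now gives the claim for all contexts.

In the remaining steps, $\sigma=(I,I\cup w)$ is a one-vertex context.

*Step 2: if $i$ has a section $j$, then the first factor $\gamma$ of the unit at $\sigma$ along $j^*\diamond i^*$ is full.* Let $(K,Y)$ be the result of $\gamma$. The second factor extends $j$ to a section $I\cup w\to Y$, which sends $w$ to a vertex $y$. Its restriction to $K\cup y$ already has result $\sigma$. So $(K\cup y,Y)$ is erasable, and $Y=K\cup y$ by Step 1. Moreover, every edge at $w$, including a loop, has a lift at $y$.

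Let $I_0$ and $K_0$ be the edgeless graphs on the vertices of $I$ and $K$, and let $f\colon I_0+I_0\to I$ be the canonical morphism. Attach $w$ to both copies of $I_0$ as it is attached in $\sigma$. This gives a context $\sigma_0$ with $f\cdot\sigma_0=\sigma$.

By (C1), every step of $i^*\diamond f_*$ at $\sigma_0$ is the pushout followed by a step at $\sigma$. Hence, in every allowed square for $K_0+K_0\to I_0+I_0$ at $\sigma_0$, each vertex over $w$ is attached identically to the two copies of $K_0$.

The square obtained from $\gamma$ stays allowed when one copy of $K_0$ is permuted over $I_0$. So the sets of in-neighbours and out-neighbours of $y$ in $K$ are invariant under all such permutations. They are therefore unions of fibres of $i$. As every edge at $w$ has a lift, $\gamma$ is full.

*Step 3: all full squares are allowed.* Let $i\colon K\to I$ be arbitrary. Write

$$\mathrm{id}_I\cong\iota^*\diamond(i+1)^*\diamond\nabla^*,\tag{3}$$

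where $\nabla\colon I+I\to I$ is the codiagonal and $\iota\colon I\to K+I$ is the second injection. Decompose the unit at $\sigma$ along (3). By Step 2, both the first factor and the composite of the first two are full. So the middle factor is the full square for $i+1$ at $(I+I,X')$, where $X'$ has $w$ attached to both copies of $I$.

The unique step of $i^*$ at $(I,I+I)$ is $i^*\rightarrowtail(i+1)^*$. Indeed, this context is the pushout of $(\varnothing,I)$ along $\varnothing\to I$, and $i^*\diamond(\varnothing\to I)_*\cong(\varnothing\to K)_*$ has the pushout as its unique step.

Compose this step vertically with the middle factor, and restrict to the first copy of $I$ together with $w$. We obtain the full square for $i$ at $\sigma$. Vertical composition gives all other full squares.

*Step 4: no other square is allowed.* Let $\alpha$ be allowed for $i$ at $\sigma$. Extend it by a full square to $(I,X')$, and restrict the extension to $I+I$. As shown in Step 3, this restriction is $i^*\rightarrowtail(i+1)^*$. Its remainder $\beta$ is a step of $(i+1)^*$ at $(I+I,X')$.

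Precede $\beta$ by the full step of $\nabla^*$, and follow it by the full step of $\iota^*$. By (3), Lemma 4 and (C1), $\beta$ is the middle factor found in Step 3. So the extension of $\alpha$ is full, and hence so is $\alpha$. Property (C2) extends this conclusion to all contexts. ∎

## 6. Conclusions

### 6.1. Concluding remarks

DPO and SqPO are usually defined by two unrelated universal properties. Theorem 8 places them at the two ends of a family indexed by stable factorization systems, in which decomposing an input square amounts to factoring a single morphism. Theorem 11 shows that, on graphs and hypergraphs, this family contains every compositional semantics. The pushout on the output side, the independent treatment of unmatched edges and the preservation of unmatched vertices all follow from the two decomposition properties.

### 6.2. Related work

The closest earlier work is [1], from which we take the crDC axioms and the concurrency and associativity theorems. It gives sufficient conditions on the base category for a fixed semantics. We fix the category and let the semantics vary. Behr, Melliès and Zeilberger [2] use the decomposition properties of such double categories to categorify rule algebras.

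Double-pullback transitions were introduced as a loose semantics; see [10]. Löwe [13] and Duval, Echahed and Prost [6] study vertical composition abstractly and verify it for particular approaches. Behr, Danos, Garnier and Heindel [3] construct several rule algebras for linear rules. To our knowledge, neither a classification nor the construction from factorization systems has appeared before.

AGREE [5] and PBPO⁺ [14] control the treatment of the context through additional data in each rule. They lie outside Definition 1, in which rules are plain spans.

### 6.3. Future work

Our uniqueness proofs use both cloning and merging, so they do not classify semantics defined only for linear rules. We have also left open the cases of infinite structures, of signatures with symmetries, and of non-conservative semantics beyond hypergraph signatures.

When one endpoint of an edge is cloned, the three policies have the generating polynomials $x+y$, $x+y+xy$ and $xy$. Each is a commutative monoid law. This suggests that weighted semantics, which are relevant to stochastic rewriting, could be classified through such laws.

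## Appendix A. Definitions and auxiliary properties

### A.1. The crDC axioms

For a semantics, let $\mathbb D_0$ be the category of objects and $\mathcal M$-morphisms, and $\mathbb D_1$ the category of rules and steps. Let $S,T\colon\mathbb D_1\to\mathbb D_0$ be the input and output functors. In unpacked form, the axioms of [1, Section 3.2] are as follows.

1. $\mathbb D_0$ has multi-sums: every cospan has an initial factorization through a cospan with the same feet.
2. $\mathbb D_0$ and $\mathbb D_1$ have pullbacks.
3. Every step $f$ of $r_2\diamond r_1$ has a decomposition $(\rho_2,\rho_1,\theta)$ with the following property. Whenever $\alpha_2\diamond\alpha_1=gf$, for steps $\alpha_l$ of $r_l$ and a step $g$, there is a unique composable pair of steps $\beta_l$ with $\alpha_l=\beta_l\rho_l$ and $g=(\beta_2\diamond\beta_1)\theta$.
4. For each rule and each $f\colon I\rightarrowtail X'$, there is a family of steps $\mu_j$ with $S\mu_j=f$. Every step $\alpha$ with $S\alpha=gf$ factors, for some $j$, uniquely as $\beta\mu_j$ with $S\beta=g$. Any other factorization over $(f,g)$ is uniquely isomorphic to this one over $X'$.
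5. For each rule and each $f\colon O\rightarrowtail Y'$, there is a family of steps $\rho_j$ and morphisms $f_j$ with $T\rho_j=f_jf$. Every step $\alpha$ with $T\alpha=gf$ factors, for some $j$, uniquely as $\beta\rho_j$ with $g=(T\beta)f_j$. This factorization is initial among those whose intermediate output contains $Y'$.

### A.2. Toposes and factorization systems

In a topos, finite colimits are stable under pullback, the functors $\Pi_m$ commute with pullback, and pullback along a finite jointly epic family reflects isomorphisms [11]. Monomorphisms are stable under pushout, and pushouts along them are pullbacks and van Kampen squares [12]. If $Y=O+_KD$ with $K\to D$ monic, then the kernel pair of $D\to Y$ is the union of the diagonal and $K\times_OK$ [9, 12].

In an orthogonal factorization system, both classes are closed under composition, $\mathcal E$ is closed under pushout, and $\mathcal R$ is closed under pullback. If $f$ and $gf$ are in $\mathcal E$, then so is $g$. Dually, if $g$ and $gf$ are in $\mathcal R$, then so is $f$. In a stable system, factorizations commute with pullback. In a topos, membership in either class can therefore be tested on a finite jointly epic family.

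## Appendix B. Proofs deferred from the main text

*Proof of Lemma 3.* Axiom 4 gives (C2). By (C2), a step $r\rightarrowtail r'$ at a trivial context is invertible, since both $r$ and $r'$ are restrictions to $I$.

Axiom 3 gives a decomposition, together with a unique comparison $(\psi_2,\psi_1)$ to any other one. The input component of $\psi_1$ is an identity, so $\psi_1$ is invertible. The input component of $\psi_2$ is then invertible, and so $\psi_2$ is invertible as well. This proves (C1). ∎

*End of the proof of Theorem 8.* We first record a cancellation property: if two transitions compose vertically to a step, then both are steps. For the input squares, this is Lemma 7(2). The upper output square is a pullback of the composite one, hence a pushout. The lower one is then a pushout by cancellation.

*Ad (1).* The multi-sums are the jointly epic cospans of monomorphisms.

*Ad (2).* Pullbacks in $\mathbb D_0$ are intersections. Given steps $r_1\rightarrowtail r'\leftarrowtail r_2$, form the componentwise intersection $r_0$. The squares of $r_0\rightarrowtail r_1$ are pullbacks of those of $r_2\rightarrowtail r'$, so it is a step. The same holds for $r_0\rightarrowtail r_2$. Any mediating morphism into $r_0$ is a transition by pullback cancellation, and hence a step by the cancellation property.

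*Ad (3).* Decompose $f$ by (C1). If $\alpha_2\diamond\alpha_1=gf$, decompose $g\theta^{-1}$ and paste the result below $(\rho_2,\rho_1)$. This is a decomposition of $gf$, so it is isomorphic to $(\alpha_2,\alpha_1)$, which provides $(\beta_2,\beta_1)$. Any two solutions are decompositions of $g\theta^{-1}$, so they differ by a pair of isomorphisms. That pair is an automorphism of the decomposition $(\alpha_2,\alpha_1)$ of $gf$, and is therefore the identity.

*Ad (4).* Take one step with match $f$ from each isomorphism class. Property (C2) gives the factorization and its uniqueness up to isomorphism. Two choices of $\beta$ have the same image, so they coincide by rigidity.

*Ad (5).* Given a step $r\rightarrowtail r'$ and $O\subseteq Y'\subseteq Y$, put

$$Z=o'^{-1}(Y'),\qquad X''=I\cup i'(Z),$$

and let $r''$ be the restriction to $X''$. Since $O$ and $D$ cover $Y$, the output of $r''$ contains $Y'$. Any intermediate rule whose output contains $Y'$ has an apex containing $Z$ and an input containing $X''$. It therefore contains $r''$, and the inclusion is a step by the cancellation property. Take as the family all steps $r\rightarrowtail r''$ that arise in this way, together with their inclusions of $Y'$.

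For uniqueness, suppose that two steps $r''\to r'$ agree on $r$ and on $Y'$. Their restrictions to $Z$ become equal in $Y$. By the description of the kernel pair in A.2, $Z$ is covered by their equalizer and by $K$, on which they also agree. So they agree on $Z$, and hence on $X''$. By the uniqueness proved for axiom 4, they are equal. ∎
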